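\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mh}{\mathsf{h}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{Mixed Hodge structures of abelian arrangements}
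\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mixed Hodge structure on the rational cohomology algebra of the complement of any finite union of translated abelian subvarieties, of arbitrary codimensions, in a complex abelian variety. The known differential graded models compute only its weight graded quotients. We recover the structure itself by twisting with the exponential of one explicit derivation. It always splits over $\R$, and for divisors it splits over $\Q$ exactly when the arrangement is a translate of a torsion arrangement. We also compute the Mumford--Tate group and the Hodge classes. In products of elliptic curves, we give a sharp bound on the translations under which all Hodge classes come from higher Chow groups.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper computes the mixed Hodge structure on the cohomology of the complement $M(\cA)$ of an abelian arrangement $\cA$. For us, an abelian arrangement is any finite set of translates of proper abelian subvarieties of a complex abelian variety $X$. We put no condition on their codimensions or on their intersections. The basic examples lie in a power $E^n$ of an elliptic curve and are cut out by equations $\alpha_i(x)=t_i$, where $\alpha_i:E^n\to E$ is a homomorphism and $t_i\in E$. They include the configuration spaces of $E$.

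Extending work of Totaro \cite{totaro} and Kriz \cite{kriz} on configuration spaces, Bibby \cite[Theorem~4.1]{bibby} gave a presentation of a differential graded algebra $A(\cA)$ which computes the algebra $H^*(M(\cA);\Q)$ and its mixed Hodge numbers, when $\cA$ consists of divisors and is unimodular. Dupont \cite{dupont} found the underlying model independently. Presentations without unimodularity are due to Pagaria \cite{pagaria} and to Bibby and Ramsey \cite{bibbyramsey}, and Zakharov \cite{zakharov} constructed a model $D(\cA)$ for subvarieties of any codimension. These models give the associated graded of the cohomology for the weight filtration. As Zakharov points out, the mixed Hodge structure itself cannot in general be recovered from his model. Indeed, the model does not change when the subvarieties move while keeping their pattern of intersections.

We supply the missing information. Each infinitesimal motion $w$ of the subvarieties which preserves their intersections gives an explicit nilpotent derivation $N_w$ of $H^*(D(\cA))$. The translations $t_i$ have a logarithm $\gamma$ which is such a motion. Our main result, Theorem \ref{main}, is an isomorphism of algebras with mixed Hodge structure
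$$\bigl(H^*(M(\cA);\Q),\,W,\,\Fil\bigr)\cong\bigl(H^*(D(\cA)),\,W,\,\exp(-N_\gamma)\Fil\bigr)$$
for every abelian arrangement, where $W$ and $\Fil$ are the weight and Hodge filtrations. For divisors, $D(\cA)$ may be replaced by $A(\cA)$.

\begin{rmk}
For $M(\cA)=E\smallsetminus\{0,t\}$, the group $H^1(M(\cA);\Q)$ is an extension of $\Q(-1)$ by $H^1(E;\Q)$, and it is classical that the extension class is $t\in E\otimes\Q$ \cite{carlson}. Here $\gamma\in\C$ is a lift of $t$, and $N_\gamma$ takes a generator of $\Q(-1)$ to the Poincar\'e dual of $\gamma$. In higher dimension a cohomology group can have many weights, and higher powers of $N_\gamma$ contribute (Example \ref{triangle}).
\end{rmk}

The formula determines the Mumford--Tate group and all Hodge classes (Corollary \ref{mumfordtate}). For divisors it has a converse: the extension data recover the $t_i$, up to torsion and a common translation (Theorem \ref{divisors} and Corollary \ref{torelli}). Finally, we ask whether the Hodge classes come from higher Chow groups, as Beilinson once conjectured for all smooth varieties. Jannsen \cite{jannsen} and de Jeu and Lewis \cite{dejeulewis} gave counterexamples to that conjecture, while Arapura and Kumar \cite{arapurakumar} proved it for classes of type $(k,k)$ in $H^k$ of a semiabelian variety or a product of curves. For arrangements in a product of elliptic curves, Theorem \ref{motivic} shows that it holds in all degrees when the translations have rank at most one, and that it can fail in rank two.

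Several ideas come from elsewhere. For torsion arrangements, the splitting of the weight filtration also follows from the familiar device of letting multiplication by an integer act on $X$. The shape of our formula is that of a unipotent variation \cite{hainzucker}, such as the logarithm sheaf of \cite{beilinsonlevin}, and Corollary \ref{mumfordtate} follows Andr\'e's computation for $1$-motives \cite{andre}. Our proof applies a $\Q$-linear map $\R\to\R$ to the vertices of simplices, as in the theory of scissors congruences.

\section{Preliminaries}\label{preliminaries}

Let $X=V/\Gamma$ be an abelian variety of dimension $n$. Thus $V=H_1(X;\R)$ is a complex vector space with rational structure $V_\Q=\Gamma\otimes\Q$. We identify $H^*(X;\R)$ with the translation invariant forms, write $|x|$ for the degree of a form $x$, and write $\iota_v$ for contraction with $v\in V$.

An \textbf{abelian arrangement} is a set $\cA=\{Y_1,\dots,Y_\ell\}$, where $Y_i$ is a translate of an abelian subvariety $\bar Y_i\neq X$ with tangent space $V_i$. It is \textbf{divisorial} if each $Y_i$ is a divisor, and \textbf{torsion} if each $Y_i$ contains a torsion point. Let $Y=\bigcup Y_i$ and $M=M(\cA)=X\smallsetminus Y$. For $S\subseteq\{1,\dots,\ell\}$ let $Y_S=\bigcap_{i\in S}Y_i$, with $Y_\emptyset=X$. A \textbf{component} is a connected component $F$ of some $Y_S$. It is a translate of an abelian subvariety $\bar F$ with tangent space $V_F=\bigcap_{i\in S}V_i$, and $\rk F$ denotes its codimension. The arrangement is \textbf{unimodular} if no $Y_S$ is disconnected.

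Since $H_*(F;\Q)$ injects into $H_*(X;\Q)$, the cohomology with supports $H^*_F(X;\Q)$ injects into $H^*(X;\Q)$. Its image is the ideal $J_F$ generated by the class $[F]$. We use the same notation with real coefficients. Call $F$ and $F'$ \textbf{transverse} if $V_F+V_{F'}=V$.

\begin{lem}\label{ideals}
Let $F$ and $F'$ be components, $x\in J_F$, and $x'\in J_{F'}$.
\begin{enumerate}[(1)]
\item If $v\in V_F$, then $\iota_vx\in J_F$.
\item If $F$ and $F'$ are not transverse, then $xx'=\iota_v(x)x'=x\iota_v(x')=0$ for all $v\in V$.
\item If they are transverse, then $F\cap F'\neq\emptyset$, and $J_FJ_{F'}=J_Z$ for each component $Z$ of $F\cap F'$. If $F_1\supseteq F$ is a component, then all components of $F_1\cap F'$ contain the same number of the $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The class $[F]$ is the product of a basis of the real $1$-forms vanishing on $V_F$. This gives (1) and the equality $J_FJ_{F'}=J_Z$. In (2), there are two independent $1$-forms whose product divides both $x$ and $x'$. In (3), $F$ meets $F'$ because $\bar F+\bar F'=X$. For the same reason, applied inside $F_1$, it meets every component of $F_1\cap F'$. Translation by $\bar F\cap\bar F'$ preserves $F_1\cap F'$ and permutes the $Z$ transitively.
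\end{proof}

We recall the model of \cite{zakharov}. Let $e_1,\dots,e_\ell$ be exterior variables of degree $-1$, and write $e_S=e_{i_1}\cdots e_{i_q}$ for $S=\{i_1<\dots<i_q\}$. Then
$$D=D(\cA)=\bigoplus_SH^*_{Y_S}(X;\Q)\,e_S=\bigoplus_{(S,F)}J_F\,e_{S,F},$$
where $F$ runs over the components of $Y_S$. This is a graded-commutative differential algebra under the cup product with supports, with
\begin{equation}\label{eqd}
d(x\,e_{S,F})=(-1)^{|x|}\sum_{r=1}^q(-1)^{r-1}x\,e_{S\smallsetminus i_r,F_r}.
\end{equation}
Here and below, $F_r$ is the component of $Y_{S\smallsetminus i_r}$ which contains $F$. The product is
\begin{equation}\label{eqproduct}
x\,e_{S,F}\cdot x'e_{S',F'}=\pm\frac1m\sum_Zxx'\,e_{S\cup S',Z}
\end{equation}
if $F$ and $F'$ are transverse, and zero otherwise. The sum is over the $m$ components of $F\cap F'$, and the sign is given by $xe_Sx'e_{S'}=\pm xx'e_{S\cup S'}$. The components receive equal shares of $xx'$ because translation by $\bar F\cap\bar F'$ acts trivially on $H^*(X;\Q)$.

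We give $x\,e_{S,F}$ the weight $|x|$ and the Hodge type of $x$. Its degree is $|x|-|S|$. Then $\cH=H^*(D)$ is a direct sum of polarizable pure Hodge structures, with filtrations $W$ and $\Fil$. Write $D_\R=D\otimes\R$ and $\cH_\R=\cH\otimes\R$.

Next we describe the translations. Let $Q=\prod_iX/\bar Y_i$, and let $\alpha=(\alpha_i):X\to Q$ be the projection. Then $Y_i=\alpha_i^{-1}(t_i)$ for a point $t=(t_i)\in Q$. We regard an element $w=(w_i)$ of $H_1(Q;\R)=\bigoplus V/V_i$ as a family of affine subspaces of $V$, and put $w_S=\bigcap_{i\in S}w_i$. Define
$$L=\{w\in H_1(Q;\R)\ |\ w_S\neq\emptyset\text{ whenever }Y_S\neq\emptyset\}.$$
This is a complex subspace, spanned over $\R$ by its rational part $L_\Q$, and it contains $\alpha(V)$. For $w\in L$ and a component $F$, the intersection $w_F=\bigcap_{Y_i\supseteq F}w_i$ is a translate of $V_F$. It equals $w_S$ whenever $F$ is a component of $Y_S$, and $F\subseteq F'$ implies $w_F\subseteq w_{F'}$. A \textbf{logarithm} of $\cA$ is an element $\gamma\in L$ whose image in $Q$ differs from $t$ by a torsion point. Two logarithms differ by an element of $L_\Q$.

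\begin{rmk}\label{normalization}
Let $\hat T$ be the smallest abelian subvariety of $Q$ which contains $\alpha(X)$ and $mt$ for some integer $m>0$. Choose an abelian subvariety $T\subseteq\hat T$ complementary to $\alpha(X)$ up to isogeny. We call $\dim T$ the \textbf{translation rank} of $\cA$. It is zero exactly when some translate of $\cA$ is torsion.

If $Y_S\neq\emptyset$, then the $S$-coordinates of $t$, and hence of every point of $\hat T$, come from a point of $X$. Therefore $H_1(T;\R)\subseteq L$. After translating the whole arrangement we have $t=\tau+s_0$, where $\tau$ is torsion, $s_0\in T$, and no positive multiple of $s_0$ lies in a proper abelian subvariety of $T$. Any lift of $s_0$ to $H_1(T;\R)$ is then a logarithm.
\end{rmk}

\section{The Mixed Hodge Structure}\label{hodge}

Given $w\in L$, choose a point $o_F\in w_F$ for each component $F$. Insert a contraction into the differential \eqref{eqd}, to obtain the operator
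\begin{equation}\label{eqN}
N(x\,e_{S,F})=(-1)^{|x|}\sum_{r=1}^q(-1)^{r-1}\iota_{o_F-o_{F_r}}(x)\,e_{S\smallsetminus i_r,F_r}.
\end{equation}
Since $o_F-o_{F_r}\in V_{F_r}$, Lemma \ref{ideals}(1) shows that $N$ acts on $D_\R$. It preserves the degree and lowers the weight by one. The product of two classes need not satisfy the Leibniz rule for $N$ in $D_\R$, but it does in cohomology.

\begin{lem}\label{derivation}
The operator $N$ commutes with $d$, and the induced operator $N_w$ on $\cH_\R$ does not depend on the points $o_F$. It is zero for $w\in\alpha(V)$. The $N_w$ are commuting derivations, and they define a morphism of rational Hodge structures $L_\Q\otimes\cH\to\cH$.
\end{lem}
\begin{proof}
Formula \eqref{eqd} also makes $\tilde D=\bigoplus H^*(X;\R)e_{S,F}$ a complex. On $\tilde D$, let $\iota_o(x\,e_{S,F})=\iota_{o_F}(x)e_{S,F}$. Then
$$N=-(d\iota_o+\iota_od),$$
so $N$ commutes with $d$. Changing the $o_F$ changes $\iota_o$ by an operator which preserves $D_\R$, and so does not change $N_w$. If $w\in\alpha(V)$, we may take all $o_F$ equal, and then $N=0$. If we take $o_F$ orthogonal to $V_F$ for a polarization of $X$, then $w\mapsto o_F$ is rational and complex linear. Contraction is a morphism of Hodge structures, so the last assertion follows.

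Let $N'$ be defined by $w'$ and points $o'_F$. Then $NN'-N'N=-(dh+hd)$, where $h=\iota_oN'-N'\iota_o$. The coefficient of $e_{S\smallsetminus i_r,F_r}$ in $h(x\,e_{S,F})$ is
$$\pm\,\iota_{o_F-o_{F_r}}\iota_{o'_F-o'_{F_r}}x,$$
which lies in $J_{F_r}$ when $x\in J_F$. So $h$ preserves $D_\R$, and $N_w$ commutes with $N_{w'}$.

Finally, extend the product \eqref{eqproduct} to $\tilde D$. The Leibniz rule for $d$ holds for a pair $x\,e_{S,F}$, $x'e_{S',F'}$ in $\tilde D$ if $F$ and $F'$ are transverse, by Lemma \ref{ideals}(3). It holds trivially if $xx'=0$. Now take $a=x\,e_{S,F}$ and $b=x'e_{S',F'}$ in $D_\R$. By Lemma \ref{ideals}(2), the rule holds for each of the pairs $(a,b)$, $(\iota_oa,b)$, and $(a,\iota_ob)$. Put
$$B(a,b)=\iota_o(ab)-\iota_o(a)b-(-1)^{\deg a}a\,\iota_o(b).$$
Expanding gives
$$N(a)b+aN(b)-N(ab)=dB(a,b)+B(da,b)+(-1)^{\deg a}B(a,db).$$
The coefficient of $e_{S\cup S',Z}$ in $B(a,b)$ is a multiple of
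$$\iota_{o_Z-o_F}(x)x'+(-1)^{|x|}x\,\iota_{o_Z-o_{F'}}(x')\in J_FJ_{F'}=J_Z.$$
Thus $B$ takes values in $D_\R$, and $N_w$ is a derivation.
\end{proof}

We compare $D$ with $M$ by means of affine chains. Let $C_*(F)$ be spanned over $\Q$ by the singular simplices of $F$ which lift to affine simplices $[v_0,\dots,v_k]$ of $V$. It computes $H_*(F;\Q)$, because the affine chains and the singular chains of the universal cover are both free resolutions of $\Q$ over $\Q[\pi_1(F)]$. Give a $k$-simplex $\sigma$ the degree $|\sigma|=2n-k$, and put $\delta\sigma=(-1)^k\partial\sigma$. This is the differential of $\sigma$ as a current, with the convention $\int_X\eta\wedge\sigma=\int_\sigma\eta$. Let
$$K=\bigoplus_{(S,F)}C_*(F)\,e_{S,F},$$
with differential $\delta+d$, where $d$ is given by \eqref{eqd}. By Mayer--Vietoris and Lefschetz duality, taking the coefficient of $e_\emptyset$ identifies $H^k(K)$ with $H_{2n-k}(X,Y;\Q)=H^k(M;\Q)$.

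For an affine simplex $\sigma$, let $I(\sigma)$ be the invariant form with $\int_X\eta\wedge I(\sigma)=\int_\sigma\eta$ for all invariant $\eta$. If $\sigma$ is parallel to $V_F$, then $I(\sigma)\in J_F$, and $I\delta=0$ by Stokes' theorem. We obtain a chain map $I:K\to D_\R$. On $\delta$-cohomology it is Poincar\'e duality $H_*(F)\to J_F$, so it induces an isomorphism
$$\phi:H^*(M;\R)\to\cH_\R.$$

\begin{lem}\label{real}
The map $\phi$ is an isomorphism of real mixed Hodge structures and of algebras. In particular, the mixed Hodge structure of $M$ splits over $\R$.
\end{lem}
\begin{proof}
The complex of sheaves $\Q_X\to\bigoplus\Q_{Y_i}\to\bigoplus\Q_{Y_i\cap Y_j}\to\cdots$ resolves the extension by zero of $\Q_M$, and each $Y_S$ is smooth and projective. Hence the real mixed Hodge structure on $H_c^*(M)$ is computed by the double complex of smooth forms on the $Y_S$, filtered by $|S|$ and by the Hodge filtration (\cite[Section~8]{deligne}, \cite[Chapter~5]{peterssteenbrink}). The invariant forms are a quasi-isomorphic subcomplex, and they form a complex of direct sums of pure Hodge structures. The inclusion respects both filtrations. It therefore induces a bijective morphism, hence an isomorphism, of real mixed Hodge structures. Integration identifies $D_\R$ with the dual of this subcomplex twisted by $\R(-n)$, up to signs depending only on the bidegree, and $\phi$ is the transpose of the inclusion. Poincar\'e duality on $M$ respects mixed Hodge structures, so $\phi$ does too.

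For the product, triangulate $X$ so that each $Y_i$ is a subcomplex. Let $O_i$ be the open star of $Y_i$ in the barycentric subdivision. Then $O_S=\bigcap_{i\in S}O_i$ deformation retracts onto $Y_S$, and $M$ deformation retracts onto $M_0=X\smallsetminus\bigcup O_i$. Let $K'$ be the complex of sums $\sum c_Se_S$, where $c_S$ is a current with compact support in $O_S$ and $de_i=1$. Let $K''\subseteq K'$ consist of the sums with all $c_S$ smooth. This is a differential algebra. Filter the complexes
$$K\otimes\R\to K'\leftarrow K''$$
by $|S|$. All three have first page $\bigoplus H_c^*(O_S;\R)e_S=D_\R$, and for $K''$ this is an identification of algebras. If $c$ is a cocycle of $K'$, then $c_\emptyset$ is closed near $M_0$. The resulting map $H^*(K')\to H^*(M_0;\R)=H^*(M;\R)$ is our identification on $K$, and it is multiplicative on $K''$.

Since $I$ is filtered and is the identity on the first page, it follows that $\phi$ is multiplicative on the associated graded. In each degree, the filtration by $|S|$ is a shift of the weight filtration. Thus $a\otimes b\mapsto\phi(ab)-\phi(a)\phi(b)$ is a morphism of mixed Hodge structures which vanishes on $\gr^W$, and so it is zero.
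\end{proof}

It remains to locate the rational classes in $\cH_\R$. For this we compute how $I$ changes when the vertices of all simplices are moved.

\begin{lem}\label{moving}
Let $w\in L$, and let $\xi:X\to V$ be any function, not necessarily continuous, with $\xi(F)\subseteq w_F$ for every component $F$. Regard $\xi$ as a periodic function on $V$, and for $s\in\R$ put
$$I_s[v_0,\dots,v_k]=I[v_0+s\xi(v_0),\dots,v_k+s\xi(v_k)].$$
Then $I_s:K\to D_\R$ is a chain map, and it induces $\exp(sN_w)\circ\phi$ on cohomology.
\end{lem}
\begin{proof}
A simplex in $F$ remains parallel to $V_F$ as it moves, and moving commutes with taking faces. So $I_s$ is a chain map and $I_s\delta=0$.

For a simplex $\sigma$ in $F$, let $\xi(\sigma)\in w_F$ be the average of $\xi$ over its vertices. Suppose that $\sigma$ has dimension $k$ and faces $\sigma_j$, and let $\eta$ be an invariant $k$-form. The velocity field of the moving simplex is affine, with average $\xi(\sigma_j)$ on the $j$-th face. By Cartan's formula and Stokes' theorem,
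\begin{align*}
\frac{d}{ds}\int_X\eta\wedge I_s(\sigma)
&=\sum_j(-1)^j\int_X\iota_{\xi(\sigma_j)}\eta\wedge I_s(\sigma_j)\\
&=-(-1)^k\sum_j(-1)^j\int_X\eta\wedge\iota_{\xi(\sigma_j)}I_s(\sigma_j).
\end{align*}
Define $h_s(\sigma\,e_{S,F})=\iota_{o_F-\xi(\sigma)}I_s(\sigma)\,e_{S,F}$. This lies in $D_\R$, because $o_F-\xi(\sigma)\in V_F$. Since $I_s\delta=0$, the computation above says that $\frac{d}{ds}I_s=h_s\delta$. On the other hand, the terms involving $\xi(\sigma)$ cancel in $h_sd+dh_s$, and \eqref{eqN} gives $h_sd+dh_s=-NI_s$. If $c\in K$ is a cocycle, then $\delta c=-dc$, and so
$$\frac{d}{ds}I_s(c)=-h_s(dc)=NI_s(c)+dh_s(c).$$
Hence the class $y(s)\in\cH_\R$ of $I_s(c)$ satisfies $y'=N_wy$ and $y(0)=\phi[c]$.
\end{proof}

\begin{thm}\label{main}
Let $\cA$ be any abelian arrangement, and let $\gamma$ be a logarithm of $\cA$. Then $\psi=\exp(-N_\gamma)\circ\phi$ restricts to an isomorphism of graded $\Q$-algebras
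$$\psi:H^*(M(\cA);\Q)\to H^*(D(\cA)).$$
It takes the weight filtration to $W$ and the Hodge filtration to $\exp(-N_\gamma)\Fil$.
\end{thm}

Equivalently, $\phi$ identifies the rational cohomology with $\exp(N_\gamma)\cH\subseteq\cH_\R$. We give an example before the proof.

\begin{ex}\label{triangle}
In $X=E^2$, let $Y_1$, $Y_2$, $Y_3$ be given by $x_1=0$, $x_2=0$, $x_1+x_2=p$, where $p\neq0$. Lift $p$ to $\beta\in\C$. The corresponding three lines in $V=\C^2$ form a logarithm $\gamma$, and they meet in the points $0$, $a=(\beta,0)$, and $b=(0,\beta)$. Take $o_X=o_{Y_1}=o_{Y_2}=0$ and $o_{Y_3}=b$. If $\omega$ is the class of a point, then $z=\omega(e_1e_2-e_1e_3+e_2e_3)$ is a cocycle of degree $2$ and weight $4$. We find
$$Nz=\iota_b\omega\,e_1-\iota_a\omega\,e_2+\iota_{a-b}\omega\,e_3,\qquad N^2z=\iota_a\iota_b\omega.$$
The last class is nonzero, since the holomorphic $2$-form annihilates every $J_{Y_i}$ but not $\iota_a\iota_b\omega$. The three terms of the rational class $z+Nz+\frac12N^2z$ record the vertices, the edges, and the area of the triangle $[0,b,a]$.
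\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{derivation}, $\exp(-N_\gamma)$ is an algebra automorphism of $\cH_\R$ which preserves $W$. In view of Lemma \ref{real}, we only need to show that $\psi$ takes rational classes to rational classes. Changing the logarithm multiplies $\psi$ by $\exp(N_w)$ with $w\in L_\Q$, which is rational. So it is enough to treat one logarithm.

Choose a $\Q$-linear projection $\lambda_0:\R\to\R$ with kernel $\Q$, and let $\lambda=1\otimes\lambda_0$ on $V=V_\Q\otimes\R$. Then $\lambda$ preserves every subspace defined over $\Q$, and $v-\lambda(v)\in V_\Q$ for all $v$. Since $\lambda$ kills $\Gamma$, it descends to $X$. Let $\gamma_i$ be the translate of $V_i$ which contains $\lambda(Y_i)$. Then $\lambda(Y_S)\subseteq\gamma_S$, so $\gamma\in L$. It is a logarithm because $v-\lambda(v)$ is rational.

Apply Lemma \ref{moving} with $w=\gamma$, $\xi=\lambda$, and $s=-1$. It shows that $\psi$ is induced by $I_{-1}$. The moved vertices $v_j-\lambda(v_j)$ are all rational, so $I_{-1}$ maps $K$ into $D$.
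\end{proof}

A rational mixed Hodge structure $H$ which splits over $\R$ is given by a homomorphism from the Deligne torus to $GL(H_\R)$. Its \textbf{Mumford--Tate group} is the smallest algebraic subgroup over $\Q$ through which this homomorphism factors. A \textbf{Hodge class} of type $(p,p)$ is an element of $H\cap W_{2p}\cap\Fil^p$.

Let $\MT(X)$ be the Mumford--Tate group of $H_1(X;\Q)$. With $T$ as in Remark \ref{normalization}, regard $U=H_1(T;\Q)$ as a vector group, and put
$$G=U\rtimes\MT(X).$$
By Lemma \ref{derivation}, $G$ acts on $\cH$, with $w\in U$ acting by $\exp(N_w)$.

\begin{cor}\label{mumfordtate}
Normalize $\cA$ and $\gamma$ as in Remark \ref{normalization}. Then $\psi$ identifies the Mumford--Tate group of $H^*(M;\Q)$ with the image of $G$ in $GL(\cH)$. The Hodge classes of type $(p,p)$ on $M$ are the classes $\phi^{-1}(z)$, where $z\in\cH$ has type $(p,p)$ and $N_wz=0$ for all $w\in U$.
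\end{cor}
\begin{proof}
Let $h$ be the homomorphism to $\MT(X)_\R$ which defines the Hodge structure of $X$. By Theorem \ref{main}, the mixed Hodge structure of $M$ is defined by its conjugate $\gamma^{-1}h\gamma$ in $G_\R$. Let $G'\subseteq G$ be the smallest subgroup over $\Q$ through which this factors. We claim that $G'=G$.

The group $G'$ surjects onto $\MT(X)$. So $U'=G'\cap U$ is a Hodge substructure, and $U'=H_1(T';\Q)$ for an abelian subvariety $T'\subseteq T$. Since $\MT(X)$ is reductive, $G'/U'$ is conjugate to $\MT(X)$ in $G/U'$ by a rational element $u\in U$. With the appropriate sign for $u$, the image of $\gamma-u$ in $(U/U')_\R$ is then fixed by $h$. It has weight $-1$, so it is zero. Thus a positive multiple of $s_0$ lies in $T'$, which forces $T'=T$ and $G'=G$.

If $a$ is a Hodge class, then $z=\psi(a)$ spans a $G$-stable subspace of dimension at most one, on which $U$ must act trivially. Hence $z=\phi(a)$, and $z$ has type $(p,p)$. Conversely, if $z$ is as stated, then $\phi^{-1}(z)=\psi^{-1}(z)$ is rational.
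\end{proof}

\begin{rmk}
Even for torsion arrangements, the real splitting does not extend from cohomology to the fundamental group. Let $M$ be an elliptic curve minus its $2$-torsion, a double cover of $\mathbb{P}^1$ minus four points. Put the image of the base point at $\infty$, and let $J$ denote the augmentation ideal of a rational group ring. For the complement in $\mathbb{P}^1$ of three of the four points, the extension class of $J/J^3$ is given by the ratios of their differences \cite{hain}. It splits over $\R$ only if they form an equilateral triangle. These four structures are quotients of $J/J^3$ for $\pi_1(M)$, and four points of $\C$ cannot be pairwise equidistant.
\end{rmk}

\section{Divisorial Abelian Arrangements}\label{divisorial}

Assume now that $\cA$ is divisorial. Call $S$ \textbf{independent} if $\bigcap_{i\in S}V_i$ has codimension $|S|$, and \textbf{dependent} otherwise. Let $R\subseteq D$ be the ideal spanned by the $J_Fe_{S,F}$ with $S$ dependent, and put $A(\cA)=D/(R+dR)$. Let $\OS_F$ be the top degree part of the Orlik--Solomon algebra of the hyperplanes $V_i$ with $Y_i\supseteq F$.

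\begin{lem}\label{small}
We have $A(\cA)=\bigoplus_FJ_F\otimes\OS_F$. The map $D\to A(\cA)$ is a quasi-isomorphism, and the operators \eqref{eqN} descend to $A(\cA)$.
\end{lem}
\begin{proof}
Suppose that $S$ is dependent. For each $r$, either $S\smallsetminus i_r$ is dependent or $F_r=F$. Hence $N$ preserves $R$, and therefore $R+dR$. Also, modulo $R$, the elements of $dR$ are exactly the Orlik--Solomon relations, for one component at a time. This gives the decomposition.

Filter both complexes by $\rk F$. The summand of $\gr D$ for $F$ is $J_F$ tensored with the complex spanned by the spanning sets of atoms of a geometric lattice. By Folkman's theorem \cite{folkman}, this complex has homology only for $|S|=\rk F$. There it is the cokernel $\OS_F$.
\end{proof}

Since $J_F\cong H^*(F;\Q)$, this is the model of \cite{bibby,dupont}. If $\cA$ is unimodular, then the generators in \cite[Theorem~4.1]{bibby} are $g_i=[Y_i]e_i$. Writing $o_S$ for $o_{Y_S}$, we get
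$$N(x\,g_S)=(-1)^{|x|}\sum_r(-1)^{r-1}\iota_{o_S-o_{S\smallsetminus i_r}}\bigl(x[Y_{i_r}]\bigr)\,g_{S\smallsetminus i_r}$$
for $x\in H^*(X;\R)$ and independent $S$. So Theorem \ref{main} can be applied directly to that presentation.

\begin{thm}\label{divisors}
Let $\cA$ be a divisorial abelian arrangement.
\begin{enumerate}[(1)]
\item For $w\in L$, we have $N_w=0$ if and only if $w\in\alpha(V)$.
\item The Mumford--Tate group of $H^*(M(\cA);\Q)$ is $H_1(T;\Q)\rtimes\MT(X)$.
\item $H^*(M(\cA);\Q)$ is a direct sum of pure Hodge structures if and only if some translate of $\cA$ is torsion.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $w\notin\alpha(V)$, so that the affine hyperplanes $w_i$ have no common point. Take a minimal set $C$ with $w_C=\emptyset$. It is dependent. Its proper subsets are independent, since otherwise one of their hyperplanes could be dropped from $C$. Write $C=\{i_0<\dots<i_q\}$. The components of all $Y_{C\smallsetminus i}$, for $i\in C$, have the same tangent space $V_C$ and the same class $\omega\in H^{2q}(X;\Q)$.

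For independent $S$ the set $Y_S$ is nonempty, and we let $\bar e_S$ be the average of the $e_{S,F}$. Every component of $Y_{S\smallsetminus i}$ meets $Y_i$ in the same number of components. So $d$ acts on the $\bar e_S$ as it does on exterior monomials, and
$$z=\omega\sum_{r=0}^q(-1)^r\bar e_{C\smallsetminus i_r}$$
is a cocycle. Choose each $o_F$ to depend only on $w_F$, and let $p_i$ be the point chosen in $w_{C\smallsetminus i}$. The coefficient of $\bar e_{C\smallsetminus\{i,j\}}$ in $Nz$ is $\pm\iota_{p_i-p_j}\omega$. It is nonzero, because $p_i-p_j\in V_C$ would imply $p_i\in w_C$.

The sets $C\smallsetminus\{i,j\}$ are independent, and no two of them have a component in common. Hence $Nz\neq0$ in $A(\cA)\otimes\R$. It has weight $2q-1$ and lies in the summands with $\rk F=q-1$. The summands with $\rk F=q$ have weights at least $2q$, so $Nz$ is not a coboundary. With Lemma \ref{derivation}, this proves (1).

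The group $G$ acts on $H^1(X;\Q)\subseteq\cH$ with kernel $U$. By (1), $U$ acts faithfully on $\cH$. So (2) follows from Corollary \ref{mumfordtate}. If the cohomology is a direct sum of pure Hodge structures, then these are polarizable, so $G$ is reductive and $T=0$. If $T=0$, then Theorem \ref{main} applies with $\gamma=0$ after a translation. This proves (3).
\end{proof}

\begin{cor}\label{torelli}
Let $\cA$ and $\cA'$ be divisorial arrangements in $X$, with each $Y_i'$ a translate of $Y_i$, and let $t,t'\in Q$ be their translations. Suppose that an isomorphism of their posets of components takes each $Y_i$ to $Y_i'$. The induced isomorphism $\gr^WH^*(M(\cA);\Q)\cong\gr^WH^*(M(\cA');\Q)$ lifts to an isomorphism of mixed Hodge structures if and only if $t-t'$ is torsion in $Q/\alpha(X)$.
\end{cor}
\begin{proof}
The isomorphism of posets identifies $D$, $L$, and the $N_w$ for the two arrangements. Over $\R$ there is exactly one lift, namely $\phi'^{-1}\phi$. By Theorem \ref{main}, it is rational if and only if $\exp(N_{\gamma-\gamma'})$ is rational, that is, $N_{\gamma-\gamma'}$ is rational. By Theorem \ref{divisors}(1), this means that $\gamma-\gamma'\in L_\Q+\alpha(V)$.
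\end{proof}

\begin{rmk}
Theorem \ref{divisors} fails in higher codimension. For $p\in E$ of infinite order, take the disjoint curves $E\times0\times p$, $p\times E\times0$, and $0\times p\times E$ in $E^3$. No translate of this arrangement is torsion. The only cocycles with $|S|=1$ have weight $6$, and $N_w$ sends them to $H_1(X;\R)/\sum V_i=0$. So all $N_w$ vanish, and the cohomology splits.
\end{rmk}

\section{Hodge Classes}\label{classes}

Call a Hodge class of type $(p,p)$ in $H^k(M;\Q)$ \textbf{motivic} if it is in the image of the cycle class map from the higher Chow group $\CH^p(M,2p-k)\otimes\Q$. We now use Corollary \ref{mumfordtate} to study which Hodge classes are motivic.

\begin{thm}\label{motivic}
\begin{enumerate}[(1)]
\item Assume the Hodge conjecture for the powers of $X$. If $\cA$ is an abelian arrangement in $X$ of translation rank at most one, then every Hodge class on $M(\cA)$ is motivic.
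\item For every elliptic curve $E$, there is an arrangement of five curves in $E^2$, of translation rank two, with a Hodge class of type $(2,2)$ in $H^2(M(\cA);\Q)$ which is not motivic.
\end{enumerate}
\end{thm}

The Hodge conjecture holds for abelian varieties isogenous to products of elliptic curves \cite{imai}. So (1) is unconditional for these, and in particular for every divisorial arrangement with a zero-dimensional component.

For (1) we use Voevodsky's motives over $\C$ with rational coefficients. We view them as a stable symmetric monoidal $\infty$-category, so that cubical diagrams have total objects, and write $\mh(Z)$ for the covariant motive of $Z$. For an abelian variety $B$ of dimension at most $n$, the sheaf with transfers $B\otimes\Q$ defines a motive $\mh_1(B)$. The identity of $B$ gives a map $\mh(B)\to\mh_1(B)$, and the diagonals then give maps $\mh(B)\to\mh_1(B)^{\otimes r}$. Ancona, Enright-Ward, and Huber \cite{aeh} proved that the composition
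\begin{equation}\label{eqaeh}
\mh(B)\to\bigoplus_{r=0}^{2n}\mh_1(B)^{\otimes r}\to\bigoplus_{r=0}^{2n}\Sym^r\mh_1(B)
\end{equation}
is an isomorphism.

\begin{proof}[Proof of Theorem \ref{motivic}(1)]
First let $\cA$ be torsion. Each component is then a component of a closed subgroup, so it contains a torsion point. Call a geometric motive $P$ good if the Hodge realization \cite{huber} maps $\Hom(\Q(a)[b],P)$ onto $\Hom(\Q(a),H_b(P))$ for all $a$ and $b$. This property passes to shifts, finite sums, and direct summands. By purity and our assumption, each $\mh(X^r)$ is good, and hence so is its summand $\mh_1(X)^{\otimes r}$. We must show that the compactly supported motive of $M$ is good. By localization, it is the total object of the cube $S\mapsto\mh(Y_S)$.

Translation by a torsion point identifies a component $F$ with $\bar F$. The map of sheaves which defines $\mh(F)\to\mh_1(\bar F)$ does not depend on this point, so it commutes with inclusions of components. By \eqref{eqaeh}, our cube is therefore a retract of the sum over $r$ of the cubes $S\mapsto\bigoplus_F\mh_1(\bar F)^{\otimes r}$.

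Let $\Lambda=\End(X)\otimes\Q$, and let $P_F$ be its right ideal $\Hom(X,\bar F)\otimes\Q$. By Poincar\'e reducibility, $\mh_1(\bar F)=P_F\otimes_\Lambda\mh_1(X)$, naturally in $F$. So the total object of the $r$-th cube is
$$C\otimes_{\Lambda^{\otimes r}}\mh_1(X)^{\otimes r},$$
where $C$ is the total complex of the cube of modules $S\mapsto\bigoplus_FP_F^{\otimes r}$. The algebra $\Lambda^{\otimes r}$ is semisimple, so $C$ is homotopy equivalent to its homology. The total object is thus a finite sum of shifted summands of $\mh_1(X)^{\otimes r}$, and it is good.

Now let $T$ be an elliptic curve, and write $t=\tau+s_0$ as in Remark \ref{normalization}. For an integer $m>0$, consider the torsion arrangement in $X\times T$ given by
$$\cY_i=\{(x,s)\ |\ \alpha_i(x)=\tau_i+ms_i\}.$$
Its fiber over a point $s$ with $ms=s_0$ is $\cA$, and such a point is not torsion. The image of $\cY_S$ in $T$ is all of $T$ if $Y_S\neq\emptyset$, and otherwise it is a finite set of torsion points. Remove these finite sets and $0$ from $T$, to get an affine curve $T^\circ$. Let $\cM$ be the complement of the $\cY_i$ in $X\times T^\circ$. It is the complement of a torsion arrangement in $X\times T$. By Thom's isotopy lemma, $\cM\to T^\circ$ is a fiber bundle, with fibers $M_s$. For $Y_S\neq\emptyset$, the components of the fibers of $\cY_S\to T$ form a finite covering of $T$. Choose $m$ so that all these coverings are trivial. Then all $M_s$ have the same model $D$, and we have isomorphisms $\phi_s:H^*(M_s;\R)\to\cH_\R$.

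Let $a=\phi^{-1}(z)$ be a Hodge class on $M$. We claim that $s\mapsto\phi_s^{-1}(z)$ is a flat section. Represent $\phi_s^{-1}(z)$ by a real affine cocycle. For small $w\in H_1(T;\R)$, choose the $o_F$ linearly in $w$, and move each vertex by $o_F$, where $F$ is the smallest component containing it. This gives a continuous family of cocycles for the nearby fibers, so their classes form a flat section. By Lemma \ref{moving} and Corollary \ref{mumfordtate}, their images in $\cH_\R$ are $\exp(N_w)z=z$. This proves the claim.

So $a$ is invariant under monodromy. Since $T^\circ$ has the homotopy type of a graph, $a$ is in the image of $H^*(\cM;\Q)$. By Theorem \ref{main}, $H^*(\cM;\Q)$ is a direct sum of polarizable pure Hodge structures, and so $a$ lifts to a Hodge class on $\cM$. The powers of $X\times T$ are isogeny factors of powers of $X$, so they satisfy the Hodge conjecture. By the torsion case the lift is motivic, and so is its restriction $a$.
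\end{proof}

\begin{proof}[Proof of Theorem \ref{motivic}(2)]
Let $k_0\subseteq\C$ be a countable algebraically closed field over which $E$ is defined, and let $(u,v)\in E^2(\C)$ be generic over $k_0$. For the integers $-2\leq i\leq2$, let $Y_i\subseteq X=E^2$ be the curve $y-ix=t_i$, where
$$(t_{-2},\dots,t_2)=(u-v,\ 0,\ -u,\ 0,\ u+v).$$
Up to scale, the only rational vector $c$ with $\sum c_i=\sum ic_i=0$ and $\sum c_it_i=0$ in $E(\C)\otimes\Q$ is
$$c=(1,-2,2,-2,1).$$
It has no zero entry, so no three of the curves meet. The variety $\hat T$ has dimension four, so the translation rank is two.

Put $b_{ij}=c_ic_j/(i-j)$, and let $\omega$ be the class of a point. The curves $Y_i$ and $Y_j$ meet in $(i-j)^2$ points. Define
$$z=\sum_{i<j}\ \sum_{p\in Y_i\cap Y_j}b_{ij}\,\omega\,e_{\{i,j\},p}.$$
The coefficient of $e_i$ in $dz$ is $-c_i\sum_jc_j(i-j)\omega=0$. Lift $u$ and $v$ to $\C$, and define $\tilde t_i\in\C$ by the same formulas as $t_i$. The lines $y-ix=\tilde t_i$ form a logarithm $\gamma$. With $o_{Y_i}=(0,\tilde t_i)$ and $p\in Y_i\cap Y_j$, we have
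$$o_p-o_{Y_i}=-\frac{\tilde t_i-\tilde t_j}{i-j}\,(1,i).$$
The coefficient of $e_i$ in $Nz$ is therefore the contraction of $\omega$ with the vector $c_i\sum_jc_j(\tilde t_i-\tilde t_j)(1,i)=0$. By Theorem \ref{main}, $a=\phi^{-1}(z)\in H^2(M;\Q)$ is a Hodge class of type $(2,2)$.

Suppose that $a$ is motivic. In what follows, all groups of symbols, functions, and divisors are tensored with $\Q$. Restriction to the generic point gives $\theta\in K_2(\C(X))$, whose tame symbols are functions $f_i$ on the $Y_i$ and are trivial on all other curves. Consider the period of $a$ on a small torus around $p\in Y_i\cap Y_j$. Up to universal nonzero constants, it equals the coefficient $b_{ij}$ of $z$, and it also equals the order of $f_i$ at $p$. After rescaling $\theta$, we have $\dv f_i=\sum_{j\neq i}b_{ij}Y_j|_{Y_i}$.

The element $\theta$ is defined over a finitely generated extension of $k_0(u,v)$. Choose a smooth projective model $B$ of this field over $k_0$. Then $\pi=(u,v):B\to E^2$ is a surjective morphism. The curves $Y_i$ spread out to divisors $\cY_i\cong E\times B$ in $X\times B$, and $\theta\in K_2(k_0(X\times B))$. Its tame symbols are the $f_i$, together with functions $h_Z$ on $X\times Z$ for finitely many prime divisors $Z\subseteq B$. There are rational numbers $m_{Z,i}$ with
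\begin{equation}\label{eqdiv}
\dv f_i=\sum_{j\neq i}b_{ij}\,\cY_j|_{\cY_i}+\sum_Zm_{Z,i}\,(E\times Z).
\end{equation}

We claim that $\pi(Z)$ is a point whenever $m=(m_{Z,i})_i$ is nonzero. The divisors of the tame symbols of $\theta$ add up to zero on $X\times B$. Hence $\sum m_iY_i=-\dv h_Z$ on the surface $X$ over the field $k_0(Z)$. Intersecting with the curves $y=jx$ gives $\sum_im_i(i-j)^2=0$ for all integers $j$. So
$$m=r(-1,2,0,-2,1)+s(1,-4,6,-4,1)$$
for some $r,s\in\Q$. Restrict the divisor class to the curves $x=0$ and $y=0$, and add up the points in the group law. In $E(k_0(Z))\otimes\Q$, this gives
$$0=\sum m_it_i=2rv-4su,\qquad0=\sum im_it_i=4ru+4sv.$$
The determinant of this system is $-8(r^2+2s^2)\neq0$. So $u$ and $v$ are torsion on $Z$, which proves the claim.

For a homomorphism $l:E^2\to E$, let $[l]$ be the pullback of the class of the origin. Restrict the divisor classes in \eqref{eqdiv}, for $i=0$, to $0\times B$. We find that $\pi^*q+\sum_Zm_{Z,0}Z$ is numerically trivial on $B$, where
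$$q=\sum_{j\neq0}b_{0j}[t_0-t_j]=[2u-v]-[2u+v].$$
Let $\Delta\subseteq E^2$ be the diagonal and let $H$ be ample on $B$, and intersect with $\pi^*\Delta\cdot H^{\dim B-2}$. By the claim, the divisors $Z$ contribute zero. But $q\cdot\Delta=1-9=-8$, so $\pi^*q$ contributes $-8$ times the $H$-degree of a general fiber of $\pi$. This is a contradiction.
\end{proof}

\begin{rmk}
The proof of (2) uses the transcendence of $u$ and $v$, and it says nothing about arrangements defined over $\overline{\Q}$. Also, Theorem \ref{main} expresses the mixed Hodge structure through the cohomology of a finite complex. It does not give a closed formula for the Betti numbers, which was asked for in \cite{bibby}.
\end{rmk}

\begin{thebibliography}{AEH15}

\bibitem[AEH15]{aeh}
G.~Ancona, S.~Enright-Ward, and A.~Huber, \emph{On the motive of a commutative algebraic group}, Doc. Math. \textbf{20} (2015), 807--858.

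\bibitem[AK09]{arapurakumar}
D.~Arapura and M.~Kumar, \emph{Beilinson--Hodge cycles on semiabelian varieties}, Math. Res. Lett. \textbf{16} (2009), 557--562.

\bibitem[And92]{andre}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[Bib16]{bibby}
C.~Bibby, \emph{Cohomology of abelian arrangements}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3093--3104.

\bibitem[BL94]{beilinsonlevin}
A.~Beilinson and A.~Levin, \emph{The elliptic polylogarithm}, Motives, Proc. Sympos. Pure Math., vol.~55, part~2, Amer. Math. Soc., 1994, pp.~123--190.

\bibitem[BR26]{bibbyramsey}
C.~Bibby and P.~Ramsey, \emph{The Orlik--Solomon algebra of a locally geometric poset and cohomology of complex abelian arrangements}, arXiv:2608.23384.

\bibitem[Car80]{carlson}
J.~Carlson, \emph{Extensions of mixed Hodge structures}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, pp.~107--127.

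\bibitem[Del74]{deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{44} (1974), 5--77.

\bibitem[dJL13]{dejeulewis}
R.~de~Jeu and J.~D. Lewis, \emph{Beilinson's Hodge conjecture for smooth varieties}, J. K-Theory \textbf{11} (2013), 243--282.

\bibitem[Dup15]{dupont}
C.~Dupont, \emph{The Orlik--Solomon model for hypersurface arrangements}, Ann. Inst. Fourier \textbf{65} (2015), 2507--2545.

\bibitem[Fol66]{folkman}
J.~Folkman, \emph{The homology groups of a lattice}, J. Math. Mech. \textbf{15} (1966), 631--636.

\bibitem[Hai87]{hain}
R.~Hain, \emph{The geometry of the mixed Hodge structure on the fundamental group}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math., vol.~46, part~2, Amer. Math. Soc., 1987, pp.~247--282.

\bibitem[Hub00]{huber}
A.~Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. \textbf{9} (2000), 755--799; corrigendum, \textbf{13} (2004), 195--207.

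\bibitem[HZ87]{hainzucker}
R.~Hain and S.~Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. \textbf{88} (1987), 83--124.

\bibitem[Ima76]{imai}
H.~Imai, \emph{On the Hodge groups of some abelian varieties}, K\=odai Math. Sem. Rep. \textbf{27} (1976), 367--372.

\bibitem[Jan90]{jannsen}
U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math., vol.~1400, Springer, 1990.

\bibitem[Kri94]{kriz}
I.~Kriz, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. (2) \textbf{139} (1994), 227--237.

\bibitem[Pag18]{pagaria}
R.~Pagaria, \emph{The connection between combinatorics and cohomology of elliptic arrangements}, arXiv:1805.04906.

\bibitem[PS08]{peterssteenbrink}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math. Grenzgeb. (3), vol.~52, Springer, 2008.

\bibitem[Tot96]{totaro}
B.~Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

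\bibitem[Zak22]{zakharov}
A.~Zakharov, \emph{Rational homotopy type of complements of submanifold arrangements}, arXiv:2211.05033.

\end{thebibliography}

\end{document}
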